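\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\mult}{\odot}
\newcommand{\fd}[1]{|#1\rangle}
\newcommand{\bd}[1]{\langle #1|}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Tr}{\mathcal{T}}

\begin{document}

\title[Coherent decreasing diagrams and Newman's lemma]{Coherent decreasing diagrams and the scope of Newman's lemma in higher globular Kleene algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a coherent decreasing diagrams theorem in arbitrary globular modal Kleene algebras. It contains the coherent Church-Rosser theorem of Calk, Goubault, Malbos and Struth and, once its termination hypothesis is corrected, their coherent Newman's lemma. We then determine what that lemma needs. It suffices to exclude infinitely alternating reductions, and this is optimal among conditions on the types of infinite reductions. The assumptions of completeness and continuity can be traded for first-order axioms, and they can be deleted from the modal form of the lemma. In the coherent form, none of the three structural assumptions can simply be deleted.
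\end{abstract}

\maketitle

\section{Introduction}

Confluence criteria derive a global property of a rewriting system from the shapes of its local diagrams. Several of them can be proved by calculation: the Church-Rosser theorem in Kleene algebras~\cite{Struth06}, and Newman's lemma in the calculus of relations~\cite{DBW97} or in modal Kleene algebras with a complete algebra of tests~\cite{DMS11}. A \emph{coherent} criterion asks for more. Each local diagram carries a higher cell, and the global diagrams must be paved by these cells.

Calk, Goubault, Malbos and Struth~\cite{CGMS22} introduced globular modal $n$-Kleene algebras for such arguments, and proved a coherent Church-Rosser theorem and a coherent Newman's lemma in them. Later work added normalisation strategies~\cite{CGM21} and moved to higher quantales~\cite{CMPS23}, one stated reason being that even the modal proof of Newman's lemma uses suprema that a Kleene algebra may lack. In this article we prove a criterion that contains both theorems of~\cite{CGMS22} and assumes nothing about the algebra. We also settle which of the assumptions of the coherent Newman's lemma are needed.

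\subsection*{The hypotheses of the coherent Newman's lemma}

Let $K$ be a globular modal $n$-Kleene algebra and $0\le i<j<n$. Juxtaposition and $(-)^*$ refer to dimension $i$. An element $\psi$ of the domain algebra $K_j$ stands for a set of rewriting steps, $\phi\in K_j$ for a set of reversed steps, and $A\in K$ for a set of higher cells. The element $\hat A^{*_j}$ collects the composites of whiskered cells of $A$. The coherent Newman's lemma~\cite[\S4.3]{CGMS22} is the implication
\begin{equation}\label{E:Newman}
\phi\psi\le\fd{A}_j(\psi^*\phi^*)
\quad\Longrightarrow\quad
\phi^*\psi^*\le\fd{\hat A^{*_j}}_j(\psi^*\phi^*),
\end{equation}
under a termination hypothesis and three structural hypotheses:
\begin{description}
\item[(Bool)] the lattice $K_i$ is Boolean;
\item[(Sup)] the lattice $K_i$ is complete;
\item[(Cont)] if $p=\sup p_\alpha$ in $K_i$, then $xpy=\sup xp_\alpha y$ in $K_j$, for all $x,y\in K_j$.
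\end{description}

The termination hypothesis needs a correction. In~\cite{CGMS22}, $\psi$ is Noetherian and, separately, $\phi$ is well-founded. The classical four-point example shows that this is not enough. For the relations
\[
\phi=\{(1,2),(2,3)\},\qquad \psi=\{(2,3),(3,4)\},
\]
we have $\phi^3=\psi^3=0$ and $\phi\psi=\phi^2+\psi^2$, but $(1,4)$ lies in $\phi^*\psi^*$ and not in $\psi^*\phi^*$. By~(\ref{SSS:Concrete}), this refutes~\eqref{E:Newman} in a finite algebra with all three structural properties. The proof in~\cite{CGMS22} does establish~\eqref{E:Newman} when the two kinds of steps terminate \emph{jointly}. That covers the application made there, in which $\phi$ is the converse of $\psi$, and it is the version with which we compare our results.

\subsection*{Organisation and main results of the article}

\subsubsection*{Decreasing diagrams}
Section~\ref{S:Prelim} recalls the axioms and condenses the higher structure into a preorder. In Section~\ref{S:Decreasing} we label steps by ordinals, by means of a filtration $(\phi_\alpha,\psi_\alpha)_{\alpha\le\lambda}$ of $(\phi,\psi)$. Write $z_\alpha=(\phi_\alpha+\psi_\alpha)^*$.

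\begin{quote}
\textbf{Theorem~\ref{T:DD}.} \emph{In any globular modal $n$-Kleene algebra, if
\[
\phi_{\alpha+1}\psi_{\beta+1}\le
\fd{A}_j\big(z_\alpha(1+\psi_{\beta+1})z_{\max(\alpha,\beta)}(1+\phi_{\alpha+1})z_\beta\big)
\]
for all $\alpha,\beta<\lambda$, then $(\phi+\psi)^*\le\fd{\hat A^{*_j}}_j(\psi^*\phi^*)$.}
\end{quote}

For binary relations this is van Oostrom's theorem~\cite{vO94} in its conversion form~\cite{vO08}. Point-wise coherence results based on decreasingness are due to Yudin~\cite{Yudin15} and to Alleaume and Malbos~\cite{AM16}. Van Oostrom's proof measures individual rewriting sequences by multisets. An abstract Kleene algebra has no such sequences, and its star need not be a supremum of powers. We use induction on labels instead, an idea that goes back to de Bruijn~\cite{dB78}, and arrange it so that only the star axioms are needed. For finite $\lambda$ the theorem involves no infinite suprema at all. This case is already strong, since three labels suffice for every confluent relation~\cite{EIR26}.

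\subsubsection*{Newman's lemma}
Pous showed that locally commuting relations commute when no infinite reduction alternates infinitely often between them~\cite{Pous07}. In Section~\ref{S:Newman} we express this condition as an induction principle, and call the pairs that satisfy it \emph{inductive}. Under (Bool), they include all jointly terminating pairs.

\begin{quote}
\textbf{Theorem~\ref{T:Newman}.} \emph{The implication~\eqref{E:Newman} holds for all inductive pairs if $K$ satisfies \textup{(Sup)} and \textup{(Cont)}. It also holds for them, with neither \textup{(Sup)} nor \textup{(Cont)} assumed, if $K_j$ is Boolean and has a Schr\"oder converse.}
\end{quote}

The second condition is first-order and holds in the polygraphic model. For the modal form of Newman's lemma, Theorem~\ref{T:Modal} removes the completeness assumption of~\cite{DMS11} and puts nothing in its place.

\subsubsection*{Sharpness}
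It is then natural to expect~\eqref{E:Newman} for terminating pairs in every globular modal Kleene algebra. Section~\ref{S:Sharp} disproves this.

\begin{quote}
\textbf{Theorem~\ref{T:Independent}.} \emph{No two of \textup{(Bool)}, \textup{(Sup)} and \textup{(Cont)} imply~\eqref{E:Newman}, even in algebras of binary relations with $\psi$ Noetherian and $\phi$ the converse of $\psi$.}
\end{quote}

Together with Theorem~\ref{T:NoConverse}, this shows that both the complement and the converse are needed in the first-order condition. Theorem~\ref{T:Types} shows that the termination hypothesis is optimal. Section~\ref{S:Polygraphs} specialises the results to polygraphs.

\subsection*{Outlook}

Our counterexamples embed into power set algebras of categories, so they satisfy every universal axiom valid in those algebras. These categories are not free. We do not know whether universal axioms valid only for free ones could replace completeness or continuity.

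\section{Preliminaries on higher Kleene algebras}\label{S:Prelim}

This section fixes the axioms, following~\cite{DS11,CGMS22}, and derives the rules for paving that we use later.

\subsection{Globular modal Kleene algebras}

\subsubsection{Modal Kleene algebras}
A \emph{Kleene algebra} is an additively idempotent semiring, ordered by $x\le y\Leftrightarrow x+y=y$, with an operation $(-)^*$ such that
\[
1+xx^*\le x^*,\quad 1+x^*x\le x^*,\quad
z+xy\le y\Rightarrow x^*z\le y,\quad
z+yx\le y\Rightarrow zx^*\le y.
\]
We write $x^+=xx^*$. The algebra is \emph{modal} if it has a map $d$ with
\[
x\le d(x)x,\quad d(xy)=d(xd(y)),\quad d(x)\le1,\quad d(0)=0,\quad d(x+y)=d(x)+d(y),
\]
and a map $r$ with the same properties for the opposite multiplication, such that $d\circ r=r$ and $r\circ d=d$. The elements of the image of $d$ are called \emph{tests}. They form a distributive lattice whose meet is the product, and $d(px)=pd(x)$ for every test $p$.

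The \emph{diamonds} $\fd{x}p=d(xp)$ and $\bd{x}p=r(px)$ are additive in both arguments, with $\fd{xy}=\fd{x}\fd{y}$ and $\bd{xy}=\bd{y}\bd{x}$. For tests $p,q$ we use the following standard facts and their opposites:
\begin{gather}
xp=(\fd{x}p)\,xp,\label{M1}\\
q\cdot\fd{x}p=0\iff qxp=0\iff p\cdot\bd{x}q=0,\label{M2}\\
q\cdot\fd{x}p\le\fd{x}(p\cdot\bd{x}q),\label{M3}\\
q+\fd{x}p\le p\ \Longrightarrow\ \fd{x^*}q\le p.\label{M4}
\end{gather}
Here \eqref{M2} and \eqref{M3} follow from $q\cdot\fd{x}p=d(qxp)$. For \eqref{M4}, the hypothesis gives $xp\le px$, and hence $x^*p\le px^*$.

\subsubsection{Globularity}
A \emph{globular modal $n$-Kleene algebra} is a family of modal Kleene algebras $(K,+,0,\mult_i,1_i,(-)^{*_i},d_i,r_i)$, for $0\le i<n$, with domain algebras $K_i=d_i(K)$. For $i<j$ and $\xi\in K_j$ one requires
\begin{gather}
(A\mult_jA')\mult_i(B\mult_jB')\le(A\mult_iB)\mult_j(A'\mult_iB'),\qquad 1_j\mult_i1_j=1_j,\label{G1}\\
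d_j\circ d_i=d_i\circ d_j=d_i\circ r_j=d_i,\qquad d_j(A\mult_iB)=d_j(A)\mult_id_j(B),\label{G2}\\
\xi\mult_iA^{*_j}\le(\xi\mult_iA)^{*_j},\qquad A^{*_j}\mult_i\xi\le(A\mult_i\xi)^{*_j},\label{G3}
\end{gather}
as well as \eqref{G2} with $d$ and $r$ exchanged.

\subsubsection{Notations}
Until the end of Section~\ref{S:Newman} we fix such an algebra $K$, dimensions $i<j$, and elements $\phi,\psi\in K_j$ and $A\in K$. We omit the index $i$ from all operations, and ``test'' means element of $K_i$. By \eqref{G2}, $K_j$ contains $K_i$ and is closed under products. We write $\fd{B}_jy=d_j(B\mult_jy)$ for arbitrary $B,y\in K$. Since $x=d_j(x)\mult_jx$, all $x\le1_j$ and $t\in K_j$ satisfy
\begin{equation}\label{E:Hull}
x\le d_j(x),\qquad x\le t\iff d_j(x)\le t.
\end{equation}

\subsection{Fillers and paving}

\subsubsection{Fillers}
Put $V=\psi^*\phi^*$. An element $B$ is a \emph{local confluence filler} for $(\phi,\psi)$ if $\phi\psi\le\fd{B}_jV$. It is a \emph{confluence filler} if $\phi^*\psi^*\le\fd{B}_jV$, and a \emph{Church-Rosser filler} if $(\phi+\psi)^*\le\fd{B}_jV$. Each property implies the preceding one. The \emph{whiskering} of $A$ is
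\[
\hat A=ZAZ,\qquad\text{where } Z=d_j((\phi+\psi)^*).
\]
In~\cite{CGMS22}, $(\phi+\psi)^*$ is treated as an element of $K_j$, and then this is the whiskering defined there. Inserting $d_j$ spares us that assumption.

\subsubsection{The paving preorder}
By \eqref{G1} and star induction, $(\phi+\psi)^*\le1_j$. So $(\phi+\psi)^*\le Z$ by \eqref{E:Hull}, and $ZZ=Z$ by \eqref{G2}. The set $S=\{x\in K\mid x\le Z\}$ therefore contains $\phi$, $\psi$ and all tests, and is closed under sum, product and star. For $x,y\in S$ we define
\[
C(y)=\fd{\hat A^{*_j}}_jy,\qquad x\preceq y\iff x\le C(y).
\]
In the polygraphic model, $x\preceq y$ says that every zig-zag in $x$ can be paved to some zig-zag in $y$. The element $\hat A^{*_j}$ is a Church-Rosser filler exactly when $(\phi+\psi)^*\preceq V$.

We call $w\in S$ a \emph{limit} of a family $(w_\alpha)$ if $w_\alpha\le w$ for all $\alpha$ and, for all $x,y,t\in K_j$,
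\[
(\forall\alpha.\ xw_\alpha y\le t)\ \Longrightarrow\ xwy\le t.
\]
Unions in a power set algebra are limits, and (Cont) says that suprema of tests are limits. The next two lemmas recast the whiskering calculations and the Church-Rosser argument of~\cite[\S4.2]{CGMS22}.

\begin{lem}\label{L:Paving}
The relation $\preceq$ is a preorder on $S$ that contains $\le$. For all elements of $S$:
\begin{enumerate}
\item $x\le\fd{A}_jy$ implies $x\preceq y$;
\item $x\preceq w$ and $y\preceq w$ imply $x+y\preceq w$;
\item $x\preceq y$ implies $uxv\preceq uyv$;
\item $xy\preceq y$ implies $x^*y\preceq y$, and $yx\preceq y$ implies $yx^*\preceq y$;
\item if $w$ is a limit of $(w_\alpha)$ and $xw_\alpha y\preceq v$ for all $\alpha$, then $xwy\preceq v$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E=\hat A^{*_j}$. The map $C$ is monotone. From $1_j\le E$ and \eqref{E:Hull} we get $y\le C(y)$, and from $E\mult_jE=E$ we get $\fd{E}_jC(y)=C(y)$. This proves the first assertion. Item (1) holds because $A\le\hat A\le E$, and (2) is immediate.

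For (3), let $\bar u=d_j(u)$. As $\bar u\le Z$, axiom \eqref{G3} gives $\bar uE\le(\bar u\hat A)^{*_j}\le E$. Therefore
\[
uC(y)\le\bar u\,d_j(E\mult_jy)
=d_j\big((\bar u\mult_ju)(E\mult_jy)\big)
\le d_j\big((\bar uE)\mult_j(uy)\big)\le C(uy).
\]
The first three steps use \eqref{E:Hull}, \eqref{G2} and \eqref{G1}, in that order. Symmetrically $C(y)v\le C(yv)$, and (3) follows.

If $xy\preceq y$, then $xC(y)\le C(xy)\le C(y)$. Star induction gives $x^*y\le x^*C(y)\le C(y)$. The other half of (4) is symmetric.

In (5), we have $d_j(x)w_\alpha d_j(y)\le d_j(xw_\alpha y)\le C(v)$ by \eqref{E:Hull} and \eqref{G2}. Since $C(v)\in K_j$, we obtain $xwy\le d_j(x)wd_j(y)\le C(v)$.
\end{proof}

We use (1)--(3) without comment, and refer to (4) as \emph{star induction}.

\begin{lem}\label{L:CR}
Let $x,y\in S$. If $xy^*\preceq y^*x^*$, or if $xy\preceq yx$, then $(x+y)^*\preceq y^*x^*$.
\end{lem}

\begin{proof}
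In the first case $(x+y)y^*x^*\preceq y^*x^*$, and star induction concludes. In the second, $(y^*x)y\preceq y^*x$. Star induction gives $xy^*\le y^*xy^*\preceq y^*x$, so the first case applies.
\end{proof}

\section{Coherent decreasing diagrams}\label{S:Decreasing}

We first describe labellings without reference to individual steps, and then prove our first main result.

\subsection{Filtrations}

Let $\lambda$ be an ordinal. A \emph{filtration} of $(\phi,\psi)$ of length $\lambda$ consists of two increasing families $(\phi_\alpha)_{\alpha\le\lambda}$ and $(\psi_\alpha)_{\alpha\le\lambda}$ in $S$ such that
\begin{enumerate}
\item $\phi_0=\psi_0=0$, $\phi_\lambda^*=\phi^*$ and $\psi_\lambda^*=\psi^*$;
\item for each limit ordinal $\mu\le\lambda$, $\phi_\mu^*$ is a limit of $(\phi_\alpha^*)_{\alpha<\mu}$ and $\psi_\mu^*$ is a limit of $(\psi_\alpha^*)_{\alpha<\mu}$.
\end{enumerate}
The element $\psi_\alpha$ represents the steps with label less than $\alpha$. Condition (2) reflects that a finite sequence of steps has a greatest label, and it is void when $\lambda$ is finite. We set $z_\alpha=(\phi_\alpha+\psi_\alpha)^*$ and, for $\alpha,\beta<\lambda$,
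\[
f_\alpha=1+\phi_{\alpha+1},\qquad g_\beta=1+\psi_{\beta+1},\qquad
D_{\alpha\beta}=z_\alpha\,g_\beta\,z_{\max(\alpha,\beta)}\,f_\alpha\,z_\beta.
\]
The filtration is \emph{$A$-decreasing} if $\phi_{\alpha+1}\psi_{\beta+1}\preceq D_{\alpha\beta}$ for all $\alpha,\beta<\lambda$. In particular this holds if $\phi_{\alpha+1}\psi_{\beta+1}\le\fd{A}_jD_{\alpha\beta}$ for all $\alpha,\beta<\lambda$.

\subsection{A coherent decreasing diagrams theorem}

The proof eliminates labels from the bottom up. Its invariant says that a peak still has a decreasing paving when a zig-zag of eliminated labels is inserted at its top.

\begin{thm}[Coherent decreasing diagrams]\label{T:DD}
Let $K$ be a globular modal $n$-Kleene algebra, $0\le i<j<n$, $\phi,\psi\in K_j$ and $A\in K$. Then $\hat A^{*_j}$ is a Church-Rosser filler for $(\phi,\psi)$ if, and only if, $(\phi,\psi)$ has an $A$-decreasing filtration.
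\end{thm}

\begin{proof}
The filtration of length $1$ with $\phi_1=\phi^*$ and $\psi_1=\psi^*$ has $D_{00}=V$. It is therefore $A$-decreasing whenever $\hat A^{*_j}$ is a Church-Rosser filler.

Conversely, fix an $A$-decreasing filtration. We show by induction on $\delta\le\lambda$ that, for all $\alpha,\beta$ with $\delta\le\alpha<\lambda$ and $\delta\le\beta<\lambda$,
\begin{align*}
(\mathrm a_\delta)\quad& z_\delta\preceq\psi_\delta^*\phi_\delta^*, &
(\mathrm b_\delta)\quad& f_\alpha z_\delta g_\beta\preceq D_{\alpha\beta},\\
(\mathrm c_\delta)\quad& z_\delta g_\beta\preceq\psi_\delta^*g_\beta z_\beta, &
(\mathrm d_\delta)\quad& f_\alpha z_\delta\preceq z_\alpha f_\alpha\phi_\delta^*.
\end{align*}
Since $z_\lambda=(\phi_\lambda^*\psi_\lambda^*)^*=(\phi+\psi)^*$, statement $(\mathrm a_\lambda)$ is the desired conclusion.

\medskip\noindent\emph{Base case.} As $z_0=1$, only $(\mathrm b_0)$ needs an argument. We have
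\[
f_\alpha g_\beta=1+\phi_{\alpha+1}+\psi_{\beta+1}+\phi_{\alpha+1}\psi_{\beta+1}.
\]
The first three summands are below $D_{\alpha\beta}$, and the hypothesis deals with the last.

\medskip\noindent\emph{Successor case.} Assume the four statements for some $\delta<\lambda$, and put
\[
z=z_\delta,\qquad F=zf_\delta z,\qquad G=zg_\delta z.
\]
By $(\mathrm b_\delta)$ with $\alpha=\beta=\delta$, we have $FG=z(f_\delta zg_\delta)z\preceq zg_\delta zf_\delta z=GF$. Lemma~\ref{L:CR} yields
\begin{equation}\label{E:Sort}
z_{\delta+1}\le(F+G)^*\preceq G^*F^*.
\end{equation}

Let $\delta<\beta<\lambda$. Then $1\le f_\delta\le z_\beta$, so $D_{\delta\beta}=zg_\beta z_\beta$. By $(\mathrm b_\delta)$,
\[
F(zg_\beta z_\beta)=z(f_\delta zg_\beta)z_\beta\preceq zg_\beta z_\beta.
\]
Star induction, and the symmetric argument for $\delta<\alpha<\lambda$, give
\begin{equation}\label{E:Absorb}
F^*g_\beta\preceq zg_\beta z_\beta,\qquad f_\alpha G^*\preceq z_\alpha f_\alpha z.
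\end{equation}

By $(\mathrm c_\delta)$ with $\beta=\delta$,
\[
(\psi_{\delta+1}^*z)G=\psi_{\delta+1}^*(zg_\delta)z\preceq\psi_{\delta+1}^*\psi_\delta^*g_\delta z=\psi_{\delta+1}^*z.
\]
Star induction, and the symmetric argument from $(\mathrm d_\delta)$, give
\begin{equation}\label{E:Straighten}
G^*\preceq\psi_{\delta+1}^*z,\qquad F^*\preceq z\phi_{\delta+1}^*.
\end{equation}

For $\alpha,\beta\ge\delta+1$ we now calculate
\begin{align*}
z_{\delta+1}&\preceq G^*F^*\preceq\psi_{\delta+1}^*z\phi_{\delta+1}^*\preceq\psi_{\delta+1}^*\phi_{\delta+1}^*,\\
f_\alpha z_{\delta+1}g_\beta&\preceq f_\alpha G^*F^*g_\beta\preceq z_\alpha(f_\alpha zg_\beta)z_\beta\preceq D_{\alpha\beta},\\
z_{\delta+1}g_\beta&\preceq G^*F^*g_\beta\preceq\psi_{\delta+1}^*(zg_\beta)z_\beta\preceq\psi_{\delta+1}^*g_\beta z_\beta.
\end{align*}
In each line the first step is \eqref{E:Sort}, and the second uses \eqref{E:Absorb} or \eqref{E:Straighten} or both. The last steps are $(\mathrm a_\delta)$, $(\mathrm b_\delta)$ and $(\mathrm c_\delta)$, respectively. This proves $(\mathrm a_{\delta+1})$, $(\mathrm b_{\delta+1})$ and $(\mathrm c_{\delta+1})$. Statement $(\mathrm d_{\delta+1})$ is symmetric to $(\mathrm c_{\delta+1})$.

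\medskip\noindent\emph{Limit case.} Let $\mu\le\lambda$ be a limit ordinal, and assume the four statements below $\mu$. For $\gamma,\delta<\mu$, both $\phi_\gamma^*\psi_\delta^*$ and $\psi_\delta^*\phi_\gamma^*$ are below $z_{\max(\gamma,\delta)}$. Applying Lemma~\ref{L:Paving}(5) to each factor in turn, we get, for $x,y,w\in S$,
\begin{equation}\label{E:Limit}
(\forall\delta<\mu.\ xz_\delta y\preceq w)\ \Longrightarrow\
x\phi_\mu^*\psi_\mu^*y\preceq w\ \text{ and }\ x\psi_\mu^*\phi_\mu^*y\preceq w.
\end{equation}
With $x=y=1$ and $w=\psi_\mu^*\phi_\mu^*$ this gives $\phi_\mu^*\psi_\mu^*\preceq\psi_\mu^*\phi_\mu^*$, and $(\mathrm a_\mu)$ follows from Lemma~\ref{L:CR}. By $(\mathrm a_\mu)$, the premise of \eqref{E:Limit} now implies $xz_\mu y\preceq w$. Taking for $w$ the right-hand sides of $(\mathrm b_\mu)$, $(\mathrm c_\mu)$ and $(\mathrm d_\mu)$ proves these three statements.
\end{proof}

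\subsubsection{Remark}
If $A$ is a confluence filler, the filtration of length $1$ above is $A$-decreasing. So Theorem~\ref{T:DD} contains the coherent Church-Rosser theorem of~\cite{CGMS22}. The coherent Newman's lemma is derived from it in~(\ref{SSS:Ranks}).

\section{Newman's lemma in globular modal Kleene algebras}\label{S:Newman}

We now replace external labels by induction on tests. After introducing the notions of termination, we treat the coherent and then the modal form of the lemma.

\subsection{Termination}

In a power set algebra, a \emph{reduction} is a sequence of steps, each of which follows an element of $\psi$ forwards or an element of $\phi$ backwards. The pair $(\phi,\psi)$ is \emph{jointly Noetherian}, respectively \emph{alternation-Noetherian}, if every test $p$ satisfies
\[
p\le\fd{\psi}p+\bd{\phi}p\ \Rightarrow\ p=0,
\qquad\text{respectively}\qquad
p\le\fd{\psi^+}\bd{\phi^+}p\ \Rightarrow\ p=0.
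\]
In a power set algebra, the first condition excludes all infinite reductions. The second excludes only those with infinitely many steps of each kind, as in~\cite{Pous07}. When $\phi$ is the converse of $\psi$, so that $\bd{\phi}=\fd{\psi}$, the first condition says that $\psi$ is Noetherian.

Without complements, termination has to be stated as an induction principle. A test $h$ is \emph{hereditary} if, for every test $p$,
\[
\fd{\phi^+}\bd{\psi^+}p\le h\ \Longrightarrow\ p\le h.
\]
The pair $(\phi,\psi)$ is \emph{inductive} if $1$ is the only hereditary test.

\begin{lem}\label{L:Termination}
Every jointly Noetherian pair is alternation-Noetherian. Under \textup{(Bool)}, a pair is alternation-Noetherian if, and only if, it is inductive.
\end{lem}

\begin{proof}
Suppose $p\le\fd{\psi^+}q$ with $q=\bd{\phi^+}p$, and let $s=\fd{\psi^*}q$. Then $p+q\le s$, so $q=\bd{\phi}(p+q)\le\bd{\phi}s$. Hence $s=q+\fd{\psi}s\le\bd{\phi}s+\fd{\psi}s$. If the pair is jointly Noetherian, then $s=0$ and $p=0$.

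Under (Bool), two uses of \eqref{M2} show that $\fd{\phi^+}\bd{\psi^+}p\le h$ is equivalent to $p\cdot\fd{\psi^+}\bd{\phi^+}\neg h=0$. So $h$ is hereditary exactly when $\neg h\le\fd{\psi^+}\bd{\phi^+}\neg h$.
\end{proof}

\subsection{A coherent Newman's lemma}

As in~\cite{DBW97,DMS11,CGMS22}, we consider the tests at which peaks can be paved. Let
\[
H=\{p\in K_i\mid\phi p\psi^*\preceq V\}.
\]
This set contains $0$, is closed under sums and is closed downwards. The induction step holds in every algebra.

\begin{lem}\label{L:Step}
Let $A$ be a local confluence filler for $(\phi,\psi)$ and $p$ a test. If $\fd{\phi^+}\bd{\psi^+}p\in H$, then $p\in H$.
\end{lem}

\begin{proof}
Put $s=\bd{\psi^+}p$ and $u=\fd{\phi^+}s$, so that $u\in H$. By \eqref{M1} and its opposite,
\[
p\psi\le\psi s,\qquad s\psi\le\psi s,\qquad\phi s\le u\phi s,\qquad\phi u\le u\phi u.
\]
First, $\phi uV\le u(\phi u\psi^*)\phi^*\preceq uV$, because $u\in H$. Star induction gives
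\begin{equation}\label{E:U}
\phi^*uV\preceq uV\le V.
\end{equation}
Next, the filler hypothesis $\phi\psi\preceq V$ and \eqref{E:U} yield
\[
V\phi s\psi\le Vu\,\phi\psi\,s\preceq\psi^*(\phi^*uV)s\preceq Vs.
\]
We also have $\psi^*s\psi\le Vs$. Since $V=\psi^*+V\phi$, it follows that $Vs\psi\preceq Vs$. By star induction, $Vs\psi^*\preceq Vs\le V$. Finally,
\[
\phi p\psi^*\le\phi+\phi\psi s\psi^*\preceq V+Vs\psi^*\preceq V.\qedhere
\]
\end{proof}

Write $\wedge$ for the meet $\mult_j$ of $K_j$. A \emph{Schr\"oder converse} is a map $(-)^\vee:K_j\to K_j$ such that, for all $x,y,t\in K_j$,
\begin{equation}\label{E:Schroeder}
xy\wedge t=0\iff y\wedge x^\vee t=0\iff x\wedge ty^\vee=0.
\end{equation}
Element-wise inversion in the power set of a groupoid is an example.

\begin{thm}[Coherent Newman's lemma]\label{T:Newman}
Let $K$ be a globular modal $n$-Kleene algebra and $0\le i<j<n$. Let $(\phi,\psi)$ be an inductive pair in $K_j$ with a local confluence filler $A$. Then $\hat A^{*_j}$ is a Church-Rosser filler for $(\phi,\psi)$ if, and only if, $H$ has a greatest element. This is the case under each of the following conditions:
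\begin{enumerate}
\item $K$ satisfies \textup{(Sup)} and \textup{(Cont)};
\item the lattice $K_j$ is Boolean and has a Schr\"oder converse.
\end{enumerate}
Under \textup{(Bool)}, which follows from \textup{(2)}, it suffices that the pair be alternation-Noetherian.
\end{thm}

\begin{proof}
If $\hat A^{*_j}$ is a Church-Rosser filler, then $1\in H$. Conversely, a greatest element of $H$ is hereditary by Lemma~\ref{L:Step}, so it equals $1$. Thus $\phi\psi^*\preceq V$, and Lemma~\ref{L:CR} gives $(\phi+\psi)^*\preceq V$.

Under (1), the test $\sup H$ is a limit of $H$. It lies in $H$ by Lemma~\ref{L:Paving}(5).

Assume (2), and write $\neg_j$ for the complement in $K_j$. We claim that every $h\in K_j$ with $h\le1$ is a test. Let $h'=1\wedge\neg_jh$. Then $h+h'=1$ and $h'h\le h'\wedge h=0$. Hence $d(h'd(h))=d(h'h)=0$, so $h'd(h)=0$ and
\[
d(h)=hd(h)\le h=d(h)h\le d(h).
\]
This proves the claim. Applied to $h'$, it also proves (Bool). Now put $y=d_j(\psi^*)$ and $t=\neg_jC(V)$. For a test $p$, \eqref{E:Hull} and \eqref{E:Schroeder} give
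\[
p\in H\iff\phi py\wedge t=0\iff p\wedge\phi^\vee ty^\vee=0.
\]
So the test $1\wedge\neg_j(\phi^\vee ty^\vee)$ is the greatest element of $H$. The last assertion follows from Lemma~\ref{L:Termination}.
\end{proof}

\subsubsection{Remark}\label{SSS:Ranks}
The corrected lemma of~\cite{CGMS22} is the special case of (1) in which (Bool) holds and the pair is jointly Noetherian. It is also an instance of Theorem~\ref{T:DD}. Define an increasing sequence of tests by
\[
p_0=0,\qquad p_{\alpha+1}=\neg(\fd{\psi}\neg p_\alpha+\bd{\phi}\neg p_\alpha),
\]
with suprema at limit ordinals. It reaches a fixpoint $p_\lambda$, and $p_\lambda=1$ by termination. By \eqref{M2}, $p_{\alpha+1}\psi\le\psi p_\alpha$ and $\phi p_{\alpha+1}\le p_\alpha\phi$. With (Cont) this gives $p_\alpha\psi\le\psi p_\alpha$ and $\phi p_\alpha\le p_\alpha\phi$ for all $\alpha$. So $\psi_\alpha=p_\alpha\psi$ and $\phi_\alpha=\phi p_\alpha$ satisfy $\psi_\alpha^*=1+p_\alpha\psi^*$ and $\phi_\alpha^*=1+\phi^*p_\alpha$, and they form a filtration by (Cont). For $\gamma=\min(\alpha,\beta)$,
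\[
\phi_{\alpha+1}\psi_{\beta+1}=\phi p_{\gamma+1}\psi\le p_\gamma\phi\psi p_\gamma\preceq p_\gamma\psi^*\phi^*p_\gamma\le z_\gamma\le D_{\alpha\beta}.
\]

\subsection{The modal Newman's lemma without completeness}

The modal form of the lemma compares elements only through their action on tests. It is proved in~\cite{DMS11} for complete Boolean test algebras and joint termination. Neither restriction is needed: once a target test is fixed, the states at which commutation first fails form a test that we can write down.

\begin{thm}[Modal Newman's lemma]\label{T:Modal}
Let $(\phi,\psi)$ be an alternation-Noetherian pair in a modal Kleene algebra with Boolean tests. If $\fd{\phi}\fd{\psi}\le\fd{\psi^*}\fd{\phi^*}$, then $\fd{\phi^*}\fd{\psi^*}\le\fd{\psi^*}\fd{\phi^*}$.
\end{thm}

\begin{proof}
Fix a test $q$ and put
\[
v=\fd{\phi^*}q,\qquad t=\fd{\psi^*}v,\qquad c=t\cdot\bd{\phi}\neg t,\qquad e=\fd{\psi^+}\bd{\phi^+}c.
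\]
It suffices to show $c\le e$. Indeed, then $c=0$ by termination, so $\fd{\phi}t\le t$ by \eqref{M2}, and $\fd{\phi^*}\fd{\psi^*}q\le t$ by \eqref{M4}.

By \eqref{M2} and complementation, the hypothesis gives $\bd{\psi}\bd{\phi}\le\bd{\phi^*}\bd{\psi^*}$, and $\fd{\psi^*}t\le t$ gives $\bd{\psi^*}\neg t\le\neg t$. Hence
\[
\bd{\psi}c\le\bd{\psi}\bd{\phi}\neg t\le\bd{\phi^*}\neg t\le\neg t+\bd{\phi^*}c,
\]
where the last step uses $\bd{\phi}\neg t\le\neg t+c$ and the opposite of \eqref{M4}. Thus $t\cdot\bd{\psi}c\le c+\bd{\phi^+}c$.

Let $s=t(\neg c+e)$. From $\fd{\phi}v\le v\le t$ and \eqref{M2} we get $vc=0$, so $v\le s$. By \eqref{M3},
\[
c\cdot\fd{\psi}s\le\fd{\psi}(s\cdot\bd{\psi}c)
\le\fd{\psi}\big((\neg c+e)(c+\bd{\phi^+}c)\big)
\le\fd{\psi}(e+\bd{\phi^+}c)\le e.
\]
Since also $\fd{\psi}s\le t$, we have $\fd{\psi}s\le s$. Now \eqref{M4} gives $t\le s$, and therefore $c=cs\le e$.
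\end{proof}

The same calculation with the forward and backward diamonds of $\phi$ exchanged gives the variant in which both elements point in the direction of reduction.

\section{Sharpness of the hypotheses}\label{S:Sharp}

All counterexamples in this section have $n=2$, $i=0$ and $j=1$. We first treat termination and then the structural hypotheses.

\subsection{Concrete algebras and termination}

\subsubsection{Concrete algebras}\label{SSS:Concrete}
Let $\Cr$ be a small category, with composition in diagrammatic order. The sets of arrows of $\Cr$ form a modal Kleene algebra under union and element-wise composition $\mult_0$. Its tests are the sets of identities. Put
\[
\mult_1=\cap,\qquad 1_1=\Cr,\qquad d_1=r_1=\mathrm{id},\qquad x^{*_1}=1_1.
\]
Axioms \eqref{G1}--\eqref{G3} are immediate, so we obtain a globular modal $2$-Kleene algebra $\Pw(\Cr)$. It is the power set algebra of $\Cr$ viewed as a $2$-category with only identity $2$-cells. If $\Cr$ is the pair groupoid of a set, it is the \emph{full relation algebra} on that set.

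A \emph{concrete algebra} is a subalgebra of some $\Pw(\Cr)$. It satisfies (Cont) whenever all existing suprema of tests are unions. We call $(\phi,\psi)$ a \emph{failing pair} if
\[
\phi\psi\subseteq\psi^*\phi^*\qquad\text{and}\qquad\phi^*\psi^*\not\subseteq\psi^*\phi^*.
\]
As $\fd{B}_1y=B\cap y$, a failing pair has the local confluence filler $1_1$ and has no confluence filler at all. In particular it refutes~\eqref{E:Newman}.

\subsubsection{Types of reductions}
The \emph{type} of an infinite reduction is the infinite word over $\{\phi,\psi\}$ that records the kind of each step. A pair \emph{avoids} a set $L$ of infinite words if none of its reductions has its type in $L$. The next result shows that every hypothesis of this form which is sufficient for~\eqref{E:Newman} implies ours. Its proof unrolls the four-point example.

\begin{thm}\label{T:Types}
For a set $L$ of infinite words over $\{\phi,\psi\}$, the following are equivalent:
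\begin{enumerate}
\item no failing pair of binary relations avoids $L$;
\item every word in which both letters occur infinitely often has a suffix in $L$;
\item every pair in a full relation algebra that avoids $L$ is alternation-Noetherian.
\end{enumerate}
\end{thm}

\begin{proof}
Tails of reductions are reductions, so (2) implies (3). Theorem~\ref{T:Newman} shows that (3) implies (1).

Suppose a word $w_0w_1\cdots$ violates (2). Take distinct points $a,b,x_0,x_1,\ldots$, with a step of kind $w_k$ from $x_k$ to $x_{k+1}$. Add a $\phi$-step from $x_k$ to $a$ if $w_k=\psi$, and a $\psi$-step from $x_k$ to $b$ if $w_k=\phi$. The types of infinite reductions are the suffixes of the word, so the pair avoids $L$.

Since both letters recur, every $x_k$ reduces to $a$ by $\phi$-steps and to $b$ by $\psi$-steps. The only local peak at $x_k$ ends in $a$ and $x_{k+1}$ if $w_k=\psi$, and in $x_{k+1}$ and $b$ if $w_k=\phi$. These reductions from $x_{k+1}$ close it. But $(a,b)\in\phi^*\psi^*$, and both points are irreducible. So the pair is failing.
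\end{proof}

\subsection{Independence of the structural hypotheses}

The idea is to place a failure of confluence in a part of the state space that is not well-founded and that no test isolates.

\subsubsection{Three ordered sets}\label{SSS:Orders}
We use linear orders $X$ with $\Nb$ as a proper initial segment, in which every $x\ne0$ has an immediate predecessor $x-1$. Let $W=X\setminus\Nb$, and note that $x\in W$ if, and only if, $x-1\in W$. For $p\subseteq X$, put
\[
p^\uparrow=\{x\mid\exists y\in p.\ x>y\},\qquad p^\downarrow=\{x\mid\exists y\in p.\ x<y\}.
\]
In each of the following cases, $\Tr$ is a bounded sublattice of $\Pw(X)$ that is closed under $(-)^\uparrow$ and $(-)^\downarrow$, and \emph{every non-empty member of $\Tr$ has a least element}.
\begin{enumerate}
\item[(I)] $X=\{0<1<2<\cdots<w_2<w_1<w_0\}$, and $\Tr$ consists of the finite and the cofinite sets. This lattice is Boolean. Its existing suprema are unions, because removing a point from a member gives a member.
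\item[(II)] $X={}^*\Nb$ is an ultrapower of $\Nb$ by a non-principal ultrafilter on $\Nb$, and $\Tr=\{{}^*s\mid s\subseteq\Nb\}$. This lattice is isomorphic to $\Pw(\Nb)$, so it is Boolean and complete. The closure properties follow from {\L}o\'s's theorem.
\item[(III)] $X={}^*\Nb$, and $\Tr$ consists of the subsets of $\Nb$ and the complements in $X$ of the finite subsets of $\Nb$. This lattice is closed under arbitrary unions.
\end{enumerate}

\subsubsection{An algebra of definable relations}
Fix one of these pairs $(X,\Tr)$. Let $\mathcal B$ be the set of binary relations on $X$ that are definable by positive existential formulas built from $=$, $<$ and unary predicates in $\Tr$. It contains the empty, identity and full relations, and it is closed under union, intersection, composition and converse. For the star we use Higman's lemma~\cite{Higman52}: a set of words over a finite alphabet has only finitely many minimal elements in the scattered subword order.

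\begin{lem}\label{L:Higman}
If $R\in\mathcal B$, then $R^*\in\mathcal B$, and the domain and codomain of $R$ lie in $\Tr$.
\end{lem}

\begin{proof}
Let $\Fr\subseteq\Tr$ be the finite set of predicates in a definition of $R$. A \emph{pattern} is a word $(F_1,M_1)\cdots(F_k,M_k)$ with $F_l\subseteq\Fr$ and $M_l\subseteq\{1,2\}$, in which the mark $1$ occurs at exactly one position $l_1$ and the mark $2$ at exactly one position $l_2$. Write $p_l=\bigcap F_l$, with $\bigcap\emptyset=X$. The pattern defines the relation
\[
\{(x_{l_1},x_{l_2})\mid x_1<\cdots<x_k\text{ and }x_l\in p_l\text{ for all }l\}\in\mathcal B.
\]

Every relation with a positive existential definition over $\Fr$ is a union of pattern relations. To see this, take a pair in the relation, list its entries and the witnesses for the quantifiers in increasing order without repetition, and record the members of $\Fr$ that contain each of them. This gives a pattern whose relation contains the pair. Any other sequence that realises this pattern satisfies all atomic formulas that the first one does, so its marked pair lies in the given relation.

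If one pattern is a subword of another, the relation of the first contains that of the second. By Higman's lemma, every union of pattern relations is therefore a finite union of them. This applies to $R$, and also to $R^*=\bigcup_mR^m$, because every $R^m$ is definable over $\Fr$. Hence $R^*\in\mathcal B$.

For a pattern as above, put $q_1=p_1$ and $q_l=p_l\cap q_{l-1}^\uparrow$, and dually $q'_k=p_k$ and $q'_l=p_l\cap(q'_{l+1})^\downarrow$. Its relation has domain $q_{l_1}\cap q'_{l_1}$ and codomain $q_{l_2}\cap q'_{l_2}$. These sets lie in $\Tr$, and so do their finite unions.
\end{proof}

\begin{thm}\label{T:Independent}
For any two of \textup{(Bool)}, \textup{(Sup)} and \textup{(Cont)}, there is a subalgebra of a full relation algebra that satisfies those two, is closed under converse, and contains a jointly Noetherian failing pair $(\psi^\vee,\psi)$.
\end{thm}

\begin{proof}
For $R\in\mathcal B$ and an arbitrary $R'\subseteq R$, define a relation on $X\times\{0,1\}$ by
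\[
[R,R']=\big\{((x,\epsilon),(y,\eta))\ \big|\ (x,y)\in R,\text{ and }(x,y)\in R'\text{ if }\epsilon\ne\eta\big\}.
\]
These relations include the empty, identity and full relations. Their unions, intersections and converses are computed component-wise, and
\[
[R,R'][Q,Q']=[RQ,\,R'Q\cup RQ'],\qquad[R,R']^*=[R^*,\,R^*R'R^*].
\]
The domain of $[R,R']$ is $\mathrm{dom}(R)\times\{0,1\}$, and likewise for the codomain. By Lemma~\ref{L:Higman}, these relations form a concrete algebra $K$ whose lattice of tests is isomorphic to $\Tr$. It satisfies (Bool) and (Cont) in case~(I), (Bool) and (Sup) in case~(II), and (Sup) and (Cont) in case~(III).

Let $\psi=[{>},\,{>}\cap(W\times W)]$ and $\phi=\psi^\vee$. A step thus lowers the first coordinate, and it may change the second only if it stays within $W$. Both $\fd{\psi}$ and $\bd{\phi}$ act on $\Tr$ as $(-)^\uparrow$. The least element of a non-empty $p\in\Tr$ is not in $p^\uparrow$, so the pair is jointly Noetherian in $K$.

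Every point $(x,\epsilon)$ reduces to $(0,\epsilon)$. For $x\in W$, it also reduces to $(0,1-\epsilon)$, through $(x-1,1-\epsilon)$. Consider two one-step reducts of a point $(x,\epsilon)$. If both have their first coordinate in $\Nb$, both have second coordinate $\epsilon$ and reduce to $(0,\epsilon)$. Otherwise one of them reduces to both $(0,0)$ and $(0,1)$, and again they have a common reduct. Hence $\phi\psi\subseteq\psi^*\phi^*$.

The points $(0,0)$ and $(0,1)$ are distinct and irreducible, and both are reducts of $(x,0)$ for any $x\in W$. Hence $\phi^*\psi^*\not\subseteq\psi^*\phi^*$.
\end{proof}

\subsection{Complement without converse}

The algebras of Theorem~\ref{T:Independent} have a Schr\"oder converse. So the complement on $K_j$ cannot be dropped from Theorem~\ref{T:Newman}(2). Neither can the converse.

\begin{thm}\label{T:NoConverse}
For each of \textup{(Sup)} and \textup{(Cont)}, there is a concrete algebra that satisfies it, is Boolean in both dimensions, and contains a jointly Noetherian failing pair.
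\end{thm}

\begin{proof}
Take $(X,\Tr)$ from case (II) or (I) of (\ref{SSS:Orders}), respectively. In both, $\Tr$ contains $\{0\}$ and is closed under images and preimages of the shift $x\mapsto x-1$.

Let $\Cr$ have objects $a$, $b$, and $u_x$, $v_x$ for $x\in X$. Besides the identities it has two arrows $\sigma,\tau:a\to b$ and one arrow of each of the forms
\[
a\to u_x,\quad a\to v_x,\quad u_x\to v_x,\quad u_{x-1}\to v_x\ (x\ne0),\quad u_x\to b,\quad v_x\to b.
\]
The composites $a\to u_x\to b$ and $a\to v_x\to b$ equal $\sigma$ if $x\in\Nb$, and $\tau$ if $x\in W$. All other composites are forced. Composition is associative because $x$ and $x-1$ lie both in $\Nb$ or both in $W$.

The six displayed forms and the identities on the $u_x$ and on the $v_x$ make up eight families of arrows indexed by $x$. Let $K$ consist of the sets of arrows whose eight index sets belong to $\Tr$. No condition is imposed on $1_a$, $1_b$, $\sigma$ and $\tau$. Then $K$ is closed under the Boolean operations. The index sets of a product, domain or codomain arise from those of the arguments by shifts, finite intersections and finite unions, so $K$ is closed under these operations. At most three non-identity arrows can be composed, so $y^*=(1+y)^3$ for all $y$. Thus $K$ is a concrete algebra. Its lattice of tests is $\Tr^2\times\Pw(\{a,b\})$, which gives the required structural properties.

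Define
\begin{align*}
\phi&=\{a\to u_x\mid x\in X\}\cup\{u_{x-1}\to v_x\mid x\ne0\}\cup\{a\to v_0,\ \sigma\},\\
\psi&=\{u_x\to v_x\mid x\in X\}\cup\{v_x\to b\mid x\in X\}.
\end{align*}
Order the objects by $a<b<v_x<u_x$, and $u_x<v_y$ whenever $x<y$. Arrows of $\psi$ descend and arrows of $\phi$ ascend in this order. Every non-empty test has a least object, so the pair is jointly Noetherian.

The set $\phi\psi$ consists of the arrows $a\to v_x$, which lie in $\phi+\phi^2$, the arrows $u_{x-1}\to b$, which lie in $\psi^2$, and $\sigma\in\phi$. So $\phi\psi\subseteq\psi^*\phi^*$. On the other hand, $\tau\in\phi\psi^2$. No arrow of $\psi$ leaves $a$, and $\sigma$ is the only arrow of $\phi$ that enters $b$. So $\tau\notin\psi^*\phi^*$.
\end{proof}

\begin{cor}
Neither \textup{(Sup)} nor \textup{(Cont)} can be replaced in the coherent Newman's lemma by a set of universal sentences of either of the following kinds:
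\begin{enumerate}
\item sentences true in all full relation algebras, in the language of globular modal $2$-Kleene algebras with converse and complementation of tests;
\item sentences true in all algebras $\Pw(\Cr)$, in the language of globular modal $2$-Kleene algebras with complementation in both dimensions.
\end{enumerate}
\end{cor}

\begin{proof}
Universal sentences pass to subalgebras. Apply Theorems~\ref{T:Independent} and~\ref{T:NoConverse}.
\end{proof}

When converse and both complements are available, the single universal sentence \eqref{E:Schroeder} replaces both hypotheses, by Theorem~\ref{T:Newman}(2).

\section{Instantiation to polygraphs}\label{S:Polygraphs}

Let $P$ be an $n$-polygraph with $n\ge1$, and $\Gamma$ a cellular extension of the free $(n,n-1)$-category $P_n^\top$. The sets of $(n+1)$-cells of $P_n^\top[\Gamma]$ form a globular modal $(n+1)$-Kleene algebra $K(P,\Gamma)$~\cite[\S3.3]{CGMS22}. For $i=n-1$ and $j=n$, it satisfies both conditions of Theorem~\ref{T:Newman}. We write $(n-1)$-composition as juxtaposition. The extension $\Gamma$ is a \emph{Church-Rosser filler} for $P$ if every $n$-cell $h$ of $P_n^\top$ is the source of an $(n+1)$-cell $h\Rightarrow h'(k')^-$ of $P_n^\top[\Gamma]$, where $h'$ and $k'$ are rewriting sequences.

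\begin{cor}[Decreasing diagrams for $n$-polygraphs]
Let the rewriting steps of $P$ be labelled by ordinals. Suppose that for every ordered local branching $(f,g)$, with labels $\alpha$ and $\beta$, there is an $(n+1)$-cell
\[
f^-g\ \Rightarrow\ h_1\,g'\,h_2\,(f')^-\,h_3
\]
in $P_n^\top[\Gamma]$. Here $h_1$, $h_2$, $h_3$ are zig-zags with labels less than $\alpha$, $\max(\alpha,\beta)$, $\beta$, respectively, and $f'$, $g'$ are identities or steps with labels at most $\alpha$, $\beta$, respectively. Then $\Gamma$ is a Church-Rosser filler for $P$.
\end{cor}

\begin{proof}
Let $\lambda$ exceed all labels. Let $\psi_\alpha$ be the set of steps with label less than $\alpha$, and $\phi_\alpha$ the set of their inverses. Rewriting sequences are finite, so this is a filtration of $(\phi_\lambda,\psi_\lambda)$. It is $A$-decreasing for the set $A$ of all $(n+1)$-cells. As $z_\lambda$ is the set of all $n$-cells of $P_n^\top$, Theorem~\ref{T:DD} gives the result.
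\end{proof}

For example, let $P$ have one $0$-cell and two loops $a$ and $b$, labelled $0$ and $1$. Let $\Gamma$ consist of $a^-b\Rightarrow ba^-a^-$ and $b^-a\Rightarrow aab^-$. This polygraph does not terminate, so Newman's lemma does not apply. Both cells are decreasing, and $\Gamma$ is therefore a Church-Rosser filler.

\end{document}
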